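\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\charge}{\mathsf{Z}}
\newcommand{\geom}{\mathsf{G}}
\newcommand{\diff}{\mathsf{D}}
\newcommand{\ham}{\mathcal{B}}
\newcommand{\dom}{\mathcal{D}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\supp}{supp}

\title{Dirac--Coulomb diffraction by commuting vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baskin and Wunsch proved that the fundamental solution of the Dirac
equation with potential $\charge/r$ has two singular fronts: the light
cone of its pole, and a diffracted cone on which the singularity is
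conormal and weaker by $1-\ep$ derivatives. We give a short proof that
uses no pseudodifferential operators. It rests on the $L^2$ energy
estimate and on commuting the equation with explicit vector fields. It
allows any mass and any smooth electromagnetic perturbation, and it
applies whenever $|\charge|<\sqrt3/2$.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives an elementary proof of the theorem of Baskin and Wunsch
\cite{BW} on the singularities of the Dirac--Coulomb propagator. The
equation models a relativistic electron in the field of a point charge.
A spherical wave that strikes the charge sets off a second spherical
wave, and the theorem locates this wave and measures its strength.

We write $z=(t,x)$ for points of $\RR^{1,3}$ and put $r=|x|$. The Dirac
matrices are recalled in \S\ref{sec:notation}, and admissible solutions
in \S\ref{sec:energy}. We write $H^{s-0}=\bigcap_{\ep>0}H^{s-\ep}$.

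\begin{theorem}\label{thm:main}
Let $V,A_1,A_2,A_3\in C^\infty(\RR^3)$ be real, let $m,\charge\in\RR$
with $|\charge|<\sqrt3/2$, and put $A_0=\charge/r+V$. Given
$\psi_0\in\mathbb C^4$ and $y\in\RR^3$ with $r_0=|y|>0$, let $\psi$ be
the admissible solution of
\begin{equation}\label{dirac}
\big(i\gamma^0(\pa_t+iA_0)+i\gamma^j(\pa_j+iA_j)-m\big)\psi=0,
\qquad \psi|_{t=0}=\psi_0\delta_y .
\end{equation}
Then, over $\{t>r_0,\ r>0\}$,
\begin{equation}\label{wf}
\WF\psi\subset\geom\cup\diff,\qquad
\geom=N^*\{t=|x-y|\},\quad \diff=N^*\{t=r+r_0\}.
\end{equation}
On $\diff\setminus\geom$ the solution is conormal relative to
$H^{-1/2-0}$, and so is $1-0$ derivatives smoother than on $\geom$. More
precisely, it is locally of the form
\begin{equation}\label{osc}
\psi=\frac1{2\pi}\int e^{i\sigma(t-r-r_0)}\,b(\sigma,x)\,d\sigma,
\qquad
|\pa_\sigma^j\pa_x^\nu b|\le C_{j\nu\delta}\ang{\sigma}^{\delta-j}
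\ \text{ for all }\delta>0.
\end{equation}
\end{theorem}

For $|\charge|<1/2$ this is \cite[Theorem 1]{BW}. The restrictions
$y\ne0$ and $r>0$ are implicit there (see \cite[\S\S4.2, 5.1]{BW}); when
$\charge\neq0$, a solution cannot be smooth across $r=0$ unless it
vanishes there. The order on $\geom$, which serves only for comparison,
is the classical one. For $0<t<r_0$ the wave has not reached the charge,
and its leading term in Hadamard's expansion \cite{Fr} is a nonvanishing
scalar multiple of $(1+\alpha\cdot\omega)\psi_0\,\delta'(t-|x-y|)$, where
$\omega=(x-y)/|x-y|$. For $\psi_0\neq0$ this lies in $H^{-3/2-0}$ and not
in $H^{-3/2}$, and the order persists along the rays that miss the
origin.

Let $p=(0,y)$ be the pole, and let $q=(r_0,0)$ be the event at which the
wave meets the charge. Thus $\geom$ and $\diff$ are the conormal bundles
of the forward light cones of $p$ and $q$. The proof has two steps.
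\begin{enumerate}
\item At each frequency $\lambda$ we write $\psi$, up to a negligible
error, as $v+w$. A boost or dilation centered at $p$ costs a factor
$\lambda^{1-\ep}$ when applied to $v$, and one centered at $q$ costs
$\lambda^{2\ep}$ when applied to $w$. Both costs are smaller than
$\lambda$, and \eqref{wf} follows by integration by parts.
\item Letting $\ep\to0$ in the same decomposition gives conormality.
Commuting with rotations then bounds the order of the symbol.
\end{enumerate}

Diffraction by a point singularity was analyzed on product cones by
Cheeger--Taylor \cite{CT}, on general cones by Melrose--Wunsch \cite{MW},
and for inverse square potentials by Qian \cite{Qi}. The proof in
\cite{BW} builds on \cite{MW} and on the work of Vasy \cite{Va} and
Melrose--Vasy--Wunsch \cite{MVW}. It combines positive commutator
estimates in a mixed differential and b-pseudodifferential calculus with
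radial point estimates and module regularity in the edge calculus, and it
uses both the Dirac operator and its square. Those methods also give a
propagation theorem for general solutions, which we neither use nor
reprove. They were developed further by Baskin--Booth--Gell-Redman
\cite{BBG} and Baskin--Wrochna--Wunsch \cite{BWW}. Hintz \cite{Hi1,Hi2}
has given a different and very general approach, based on the
semiclassical cone and edge calculi and on the inversion of model
operators. It includes a diffractive improvement, and it yields high
energy Dirac--Coulomb estimates for charges even beyond $\sqrt3/2$. We
know of no earlier proof of Theorem~\ref{thm:main} that avoids a singular
pseudodifferential calculus.

The obstacle to a direct argument is that boosts do not commute with
$\charge/r$: each commutator is more singular than the last. Removing the
potential from a tube $r\lesssim a$ is not enough, since each commutator
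would then cost $a^{-2}$ in the energy estimate. We remove it from the
hourglass $r\lesssim\rho(t)=(a^2+(t-r_0)^2)^{1/2}$ instead. The cost falls
to $\int\rho^{-2}\,dt\sim a^{-1}$ for fields centered at $p$, and to
$\log(1/a)$ for fields centered at $q$. In exchange we must control the
true solution on the wall of the hourglass. This is done by the single
vector field
\begin{equation}\label{X}
X=(t^2+r^2-t_1^2)\pa_t+2t\,x\cdot\nabla ,
\end{equation}
with $t_1$ slightly less than $r_0$. After the addition of terms of order
zero, it is an exact symmetry of the massless Dirac--Coulomb equation. It
nearly vanishes at $p$, so it costs little on the initial data, and it is
timelike where the wave meets the wall.

Several ingredients are borrowed. Commuting with the Lorentz and scaling
fields is Klainerman's method \cite{Kl}, applied to Dirac equations by
Bachelot \cite{Ba}. The field \eqref{X} is Morawetz's conformal field
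\cite{Mo} minus a time translation; it generates the conformal flow of a
double cone \cite{HL}. The invariance of a point charge under this
$SL_2(\RR)$ of conformal maps is known in physics (see, e.g.,
\cite{Kap}). Smoothing coefficients at a scale tied to the frequency is
standard for rough wave equations (see, e.g., \cite{Sm}). Finally,
\S\ref{sec:nonfocusing} is a version of the nonfocusing and interpolation
argument of \cite{MW,MVW,BW}. Our contribution is the decomposition in
Theorem~\ref{thm:decomp}, which takes the place of both the b- and the
edge propagation theorems.

Section~\ref{sec:equation} records the commutation relations, and
Section~\ref{sec:prelim} the energy estimates.
Section~\ref{sec:diffractive} proves the decomposition and deduces
\eqref{wf}. Section~\ref{sec:improvement} proves \eqref{osc}.

\section{The Dirac--Coulomb equation}\label{sec:equation}

\subsection{Notation}\label{sec:notation}
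We have $\gamma^0=\beta$ and $\gamma^j=\beta\alpha_j$, where
$\alpha_1,\alpha_2,\alpha_3,\beta$ are pairwise anticommuting Hermitian
$4\times4$ matrices whose squares are the identity. Put
\begin{gather*}
W=V+\alpha\cdot A+m\beta,\qquad
\ham=-i\alpha\cdot\nabla+\charge/r+W,\\
P_0=\pa_t+\alpha\cdot\nabla,\qquad P_\charge=P_0+i\charge/r,\qquad
P=P_\charge+iW=\pa_t+i\ham .
\end{gather*}
Multiplied by $-i\beta$, equation \eqref{dirac} becomes $P\psi=0$. We use
only that $W$ is smooth and Hermitian. A norm without a subscript is that
of $L^2(\RR^3;\mathbb C^4)$, and $\pa^\nu$ denotes a spacetime derivative.

\subsection{Symmetries}\label{sec:symm}
With $X$ as in \eqref{X}, define
\begin{align*}
S&=t\pa_t+x\cdot\nabla, &
L_j&=t\pa_j+x_j\pa_t-\tfrac12\alpha_j,\\
Y&=X+3t-\alpha\cdot x+2i\charge r, &
\Omega_{jk}&=x_j\pa_k-x_k\pa_j+\tfrac12\alpha_j\alpha_k\quad(j<k).
\end{align*}

\begin{lemma}\label{lem:comm}
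We have $[P_0,S]=P_0$ and $[P_0,L_j]=\alpha_jP_0$. In $r>0$,
\[
[P_\charge,\Omega_{jk}]=0,\qquad
[P_\charge,Y]=2(t+\alpha\cdot x)P_\charge .
\]
\end{lemma}

\begin{proof}
The first identity expresses homogeneity. The next two follow from
\begin{align*}
[P_0,t\pa_j+x_j\pa_t]&=\pa_j+\alpha_j\pa_t, &
[P_0,\alpha_j]&=2\pa_j-2\alpha_j\,\alpha\cdot\nabla,\\
[P_0,x_j\pa_k-x_k\pa_j]&=\alpha_j\pa_k-\alpha_k\pa_j, &
[P_0,\alpha_j\alpha_k]&=2\alpha_k\pa_j-2\alpha_j\pa_k
\end{align*}
and the rotation invariance of $r$. For the last, we compute
\begin{align*}
[P_0,X]&=2tP_0+2x\cdot\nabla+2(\alpha\cdot x)\pa_t,\\
[P_0,\alpha\cdot x]&=3+2x\cdot\nabla-2(\alpha\cdot x)\,\alpha\cdot\nabla .
\end{align*}
Hence $[P_0,X+3t-\alpha\cdot x]=2(t+\alpha\cdot x)P_0$. The remaining
terms are $[i\charge/r,X]=2t\,i\charge/r$ and
$[P_0,2i\charge r]=2(\alpha\cdot x)\,i\charge/r$.
\end{proof}

Each of these operators has the form $\Gamma=X_\Gamma+F$, with $X_\Gamma$
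a scalar vector field and $F$ a matrix function. The lemma says that
$P_*\Gamma=\Gamma'P_*$, where $\Gamma'=X_\Gamma+F'$ and $P_*$ is $P_0$ or
$P_\charge$ as appropriate. For a matrix function $Q$,
\[
\Gamma'Q=Q\Gamma+d_\Gamma Q,\qquad d_\Gamma Q:=X_\Gamma(Q)+F'Q-QF .
\]
Let $\Gamma^I$ denote a product of $|I|$ operators from a given family.
Moving $Q$ through one factor at a time, we obtain
\begin{equation}\label{leibniz}
(P_*+iQ)\Gamma^I=(\Gamma')^I(P_*+iQ)+\sum_{|J|<|I|}Q_{IJ}\Gamma^J ,
\end{equation}
where $Q_{IJ}$ is a linear combination of functions
$d_{\Gamma_1}\cdots d_{\Gamma_n}Q$ with $n=|I|-|J|$.

We write $\Gamma_p$ and $\Gamma_q$ for members of the family
$\{S,L_1,L_2,L_3\}$ translated so that its center is $p$ or $q$. Since
$P_0$ is translation invariant, \eqref{leibniz} holds for them with
$P_*=P_0$. We need three facts about this family, which we state with the
center at the origin.
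\begin{enumerate}
\item[(F1)] The vector fields are linear and $F,F'$ are constant. Thus
$\Gamma^Ig$, $(\Gamma')^Ig$ and the result of applying $|I|$ of the maps
$d_\Gamma$ to $g$ are all bounded pointwise by
$C\sum_{|\nu|\le|I|}|z|^{|\nu|}|\pa^\nu g|$.
\item[(F2)] Let $t>0$. If the symbols $t\tau+x\cdot\xi$ and
$t\xi_j+x_j\tau$ all vanish at $(\tau,\xi)\ne0$, then $\xi=-\tau x/t$ and
$t=r$. That is, the covector lies in $N^*\{t=r\}$.
\item[(F3)] We have
\[
(t^2-r^2)\pa_t=tX_S-\sum_j x_jX_{L_j},\qquad t\pa_j=X_{L_j}-x_j\pa_t .
\]
So in $\{t>r\}$ every vector field is a combination of the $X_\Gamma$
with smooth coefficients. In $\{t>0,\ r>0\}$ the same is true of
$(t-r)\pa_t$ and of
\[
\pa_j+\frac{x_j}r\pa_t=\frac1tX_{L_j}+\frac{x_j}{rt}(t-r)\pa_t .
\]
\end{enumerate}

\section{Analytic preliminaries}\label{sec:prelim}

\subsection{The self-adjoint Hamiltonian}\label{sec:sa}
Suppose first that $W$ has compact support. Then $\ham$ is self-adjoint
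with domain $H^1(\RR^3)$, and $C_c^\infty(\RR^3\setminus0)$, which is
dense in $H^1$, is a core. For $|\charge|<1/2$ this follows from the
Kato--Rellich theorem and Hardy's inequality
$\norm{g/r}\le2\norm{\nabla g}=2\norm{\alpha\cdot\nabla g}$. For
$|\charge|<\sqrt3/2$ it is classical; see \cite[Theorem 1.1]{Ga} or
\cite[\S1]{ELS}. This is our only use of the bound on $\charge$. It
implies that if $g\in L^2$, and if the distribution $\ham g$ on $\{r>0\}$
is in $L^2$, then
\begin{equation}\label{domain}
g\in H^1,\qquad \norm{g}_{H^1}\le C(\norm{\ham g}+\norm g).
\end{equation}

A solution $u\in C^1(\RR;H^1)$ of $Pu=0$ satisfies
$\pa_t|u|^2+\operatorname{div}(u^*\alpha u)=0$, and
$|u^*\alpha u|\le|u|^2$. Its support therefore spreads with speed at most
one.

Now let $W$ be arbitrary. Every self-adjoint extension of $\ham$ from
$C_c^\infty(\RR^3\setminus0)$ contains the compactly supported $H^1$
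functions in its domain. For data in $C_c^\infty(\{0<r<R\})$ and
$|t|\le T$, its unitary group must therefore agree with the one obtained
by cutting off $W$ outside $\{r\le R+T\}$. These solutions fit together
to form a unitary group, so there is exactly one extension (cf.\
\cite{Ch}).

\subsection{Admissible solutions and energy estimates}\label{sec:energy}
Let $\dom^s$ be the scale of spaces defined by the powers
$(1+\ham^2)^{s/2}$. As in \cite{BW}, a solution is \emph{admissible} if it
belongs to $C(\RR;\dom^s)$ for some $s$. Since $\ham$ is elliptic,
$\dom^k\subset H^k_{\mathrm{loc}}(\RR^3\setminus0)$ continuously for
$k\in\NN$. Hence $\psi_0\delta_y\in\dom^{-2}$ and
$\psi=e^{-it\ham}\psi_0\delta_y$. Explicitly, for
$g\in C_c^\infty(\RR\times(\RR^3\setminus0))$,
\begin{equation}\label{dual}
\ang{\psi,g}=\ang{\psi_0,\Phi(y)},\qquad \Phi=\int e^{it\ham}g(t)\,dt ,
\end{equation}
and integration by parts gives
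\begin{equation}\label{BPhi}
\ham^k\Phi=\int e^{it\ham}(i\pa_t)^kg(t)\,dt .
\end{equation}
Theorem~\ref{thm:main} is local. By \eqref{dual} and \S\ref{sec:sa}, we
may assume from now on that $W$ has compact support.

The basic energy estimate is
\begin{equation}\label{energy}
\norm{g(t)}\le\norm{g(0)}+\Big|\int_0^t\norm{Pg(t')}\,dt'\Big|,
\qquad g\in C^1(\RR;H^1).
\end{equation}
It follows from $\frac{d}{dt}\norm g^2=2\operatorname{Re}\ang{Pg,g}$. It
also holds with $P_0+iQ$ in place of $P$, for any bounded Hermitian
$Q(t,x)$.

\begin{lemma}\label{lem:singular}
Let $u=e^{-it\ham}u_0$ with $u_0\in C_c^\infty(\{0<r<R\})$, and let
$\Gamma$ range over either the family $\{Y\}$ or the family
$\{\Omega_{jk}\}$. Then for $|t|\le T$,
\[
\sum_{|I|\le k}\norm{\Gamma^Iu(t)}\le
C_{k,R,T}\sum_{|I|\le k}\norm{\Gamma^Iu(0)},
\]
uniformly for $t_1\in[0,r_0]$.
\end{lemma}

\begin{proof}
Since $u_0$ lies in every $\dom^k$, the solution belongs to
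$C^\infty(\RR;H^1)$ and is smooth in $r>0$. It is supported in
$r\le R+|t|$.

The matrix functions $F_0+rF_1$ with $F_0,F_1\in C^\infty(\RR^4)$ form an
algebra. It contains $W$ and the terms of order zero in $\Gamma$ and
$\Gamma'$. It is preserved by $X_\Gamma$, because $X_\Gamma r$ equals
$2tr$ or $0$. Thus \eqref{leibniz}, with $P_*=P_\charge$ and $Q=W$, gives
\begin{equation}\label{triangular}
P\Gamma^Iu=\sum_{|J|<|I|}Q_{IJ}\Gamma^Ju\qquad\text{in }r>0,
\end{equation}
with $Q_{IJ}$ in this algebra and polynomial in $t_1$. In particular
$Q_{IJ}$ and its $t$-derivatives are locally bounded on $\RR^4$.

Suppose that $\Gamma^Ju\in C^\infty(\RR;H^1)$ for $|J|<|I|$. Then
$\Gamma^Iu$ and the right side of \eqref{triangular} lie in
$C^\infty(\RR;L^2)$. So does $\ham\Gamma^Iu$, and \eqref{domain} yields
$\Gamma^Iu\in C^\infty(\RR;H^1)$. We may therefore apply \eqref{energy} to
\eqref{triangular}, and the lemma follows by induction on $|I|$.
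\end{proof}

\section{Diffractive theorem}\label{sec:diffractive}

\subsection{Main theorem}
The following decomposition separates the two fronts, one frequency at a
time.

\begin{theorem}\label{thm:decomp}
Let $K\subset\{t>r_0,\ r>0\}$ be compact, let $0<\ep\le1/4$, and let
$N\ge1$ be an integer. For all large $\lambda$ we can write $\psi=v+w+e$
near $K$, with $v$ and $w$ smooth, so that
\begin{align}
\norm{\Gamma_p^Iv}_{L^2(K)}&\le C\lambda^{2+(1-\ep)|I|},\label{v}\\
\norm{\Gamma_q^Iw}_{L^2(K)}&\le C\lambda^{4+2\ep|I|},\label{w}\\
|\ang{e,g}|&\le C\lambda^{-(1+\ep)N}\norm{g}_{C^{N+2}}\label{e}
\end{align}
for all $I$ and all test functions $g$ supported in $K$. The constants
may depend on $K,\ep,N,I$, but not on $\lambda$ or $g$.
\end{theorem}

\begin{proof}[Proof of \eqref{wf} using Theorem~\ref{thm:decomp}]
Let $(z_0,\zeta_0)\notin\geom\cup\diff$, with $\zeta_0\neq0$ and $z_0$ in
$\{t>r_0,\ r>0\}$. By (F2), some $\Gamma_p$ and some $\Gamma_q$ have
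nonzero symbol at this point. Choose a cutoff $\phi$ with $\phi(z_0)=1$,
and a conic neighborhood of $\zeta_0$, so that both symbols have size at
least a constant times $|\zeta|$ for $z\in K:=\supp\phi$ and $\zeta$ in
this neighborhood. For such $\zeta$, and for either of the two operators
$\Gamma$, integrating by parts $N$ times along $X_\Gamma$ gives
\[
|\widehat{\phi g}(\zeta)|\le
C_N|\zeta|^{-N}\sum_{k\le N}\norm{\Gamma^kg}_{L^2(K)}
\]
for all smooth $g$. Apply Theorem~\ref{thm:decomp} with $\ep=1/4$ and
$\lambda=|\zeta|$. The terms $v$, $w$ and $e$ contribute
$O(\lambda^{2-N/4})$, $O(\lambda^{4-N/2})$ and $O(\lambda^{2-N/4})$ to
$\widehat{\phi\psi}(\zeta)$. As $N$ is arbitrary,
$(z_0,\zeta_0)\notin\WF\psi$.
\end{proof}

The rest of this section proves Theorem~\ref{thm:decomp}.

\subsection{Smoothing the data and the potential}
Fix $T$ with $t<T$ on $K$. We use two lengths, one on each side of the
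wavelength $\lambda^{-1}$, and their ratio:
\[
h=\lambda^{-1-\ep},\qquad a=\lambda^{-1+\ep},\qquad
\mu=a/h=\lambda^{2\ep}.
\]
We take $\lambda$ so large that $a\le r_0/10$.

The data are smoothed at scale $h$. Choose a real
$\varphi\in C_c^\infty(\{|x|<1\})$ with integral one whose moments of
orders $1,\dots,N-1$ vanish, and set
\[
u=e^{-it\ham}\Big(h^{-3}\varphi\Big(\frac{x-y}h\Big)\psi_0\Big),
\qquad e=\psi-u .
\]
By \eqref{dual}, Taylor's theorem, Sobolev embedding and \eqref{BPhi},
\[
|\ang{e,g}|\le Ch^N\norm{\Phi}_{C^N(\{|x-y|\le r_0/2\})}
\le Ch^N\norm{\Phi}_{\dom^{N+2}}\le Ch^N\norm g_{C^{N+2}} .
\]
This is \eqref{e}. From finite speed of propagation and the identity
$\pa_t^ju(0)=(-i\ham)^ju(0)$ we also have
\begin{equation}\label{data}
\supp u\subset\{|x-y|\le|t|+h\},\qquad
\norm{\pa^\nu u(0)}\le Ch^{-3/2-|\nu|}.
\end{equation}

The potential is smoothed at scale
\[
\rho(t)=\big(a^2+(t-r_0)^2\big)^{1/2}.
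\]
Fix $c\in(0,1/4]$, independent of $\lambda$, with $r>c\rho$ on $K$. Take
a real $\chi\in C^\infty(\RR)$ equal to $0$ on $(-\infty,c/2]$ and to $1$
on $[c,\infty)$, and put
\[
\chi_a=\chi(r/\rho),\qquad Q=\frac{\charge}{r}\,\chi(2r/\rho)+W,\qquad
\widetilde P=P_0+iQ .
\]
As functions of $(a,t-r_0,x)\in\RR^5\setminus0$, both $\chi_a$ and $Q-W$
are smooth and homogeneous, of degrees $0$ and $-1$. Hence, on bounded
subsets of spacetime,
\begin{equation}\label{symbolbounds}
|\pa^\nu\chi_a|\le C(\rho+r)^{-|\nu|},\qquad
|\pa^\nu Q|\le C(\rho+r)^{-1-|\nu|} .
\end{equation}
Note also that $|z-q|\le\rho+r$.

The operator $\widetilde P$ is symmetric hyperbolic with smooth
coefficients. Define $v$ and $w$ by
\[
\widetilde Pv=0,\quad v(0)=u(0),\qquad w=\chi_au-v .
\]
Both are smooth and supported in $\{|x-y|\le|t|+h\}$. Since $\chi_a=1$
near $K$, we have $\psi=v+w+e$ there. Since $\widetilde P=P$ on
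$\supp\chi_a$,
\begin{equation}\label{f}
\widetilde Pw=f:=(\pa_t\chi_a+\alpha\cdot\nabla\chi_a)\,u .
\end{equation}
For $t$ near $0$ we have $\chi_a=1$ near $\supp u$, so there $f=0$, $w=0$
and $v=u$.

\subsection{Elliptic estimate}
We now use $Y$ to estimate the source $f$, which is supported on the wall
of the hourglass.

\begin{lemma}\label{lem:source}
For $0\le t\le T$ and all $I$,
\[
\norm{(\Gamma_q')^If(t)}\le C\rho(t)^{-1}h^{-3/2}\mu^{|I|+3}.
\]
\end{lemma}

\begin{proof}
Take $t_1=r_0-5a\in[r_0/2,r_0]$ in the definition of $Y$. The coefficients
of $X$ at $p$ are then $O(a)$. In the variable $(z-p)/a$, the coefficients
of $Y$ are therefore bounded with all their derivatives on the unit ball.
So $|Y^ku|\le C\sum_{|\nu|\le k}a^{|\nu|}|\pa^\nu u|$ for $|z-p|\le a$,
and \eqref{data} gives $\norm{Y^ku(0)}\le Ch^{-3/2}\mu^k$. By
Lemma~\ref{lem:singular},
\begin{equation}\label{Yu}
\norm{Y^ku(t)}\le Ch^{-3/2}\mu^k,\qquad 0\le t\le2T .
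\end{equation}

Next we locate the source. Let $(t,x)\in\supp f$ with $0\le t\le T$, and
put $\ell=t-t_1$. Then $c\rho/2\le r\le\rho/4$, and by \eqref{data},
\[
r_0-t\le r+h\le\tfrac14(a+|t-r_0|)+a .
\]
Hence $t-r_0\ge-2a$, so that $\ell\ge a+|t-r_0|$. It follows that
\begin{equation}\label{shell}
\rho\le\ell\le6\rho,\qquad c\ell/12\le r\le\ell/4 .
\end{equation}

Fix this $\ell\in(0,T]$, and consider
$u_\ell(t',x')=u(t_1+\ell t',\ell x')$ on
\[
U=\{1/2<t'<2,\ c/24<r'<1/3\},\qquad r'=|x'| .
\]
In the primed variables $\ell P$ becomes $P_0+i\charge/r'+i\ell W$, and
$X$ becomes
\[
\big(2t_1t'+\ell(t'^2+r'^2)\big)\pa_{t'}+2(t_1+\ell t')\,x'\cdot\nabla_{x'} .
\]
The time component exceeds the length of the spatial component by
\[
2t_1(t'-r')+\ell(t'-r')^2\ge r_0/6\qquad\text{on }\overline U .
\]
So the scalar principal symbol of $Y$ is nonzero when $|\tau|=|\xi|\neq0$.
The principal symbol $i(\tau+\alpha\cdot\xi)$ of $\ell P$ is invertible
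when $|\tau|\neq|\xi|$. For $k\ge1$, the system $\mathcal A$ of order $k$
made up of $Y^k$ and the operators $\pa_{t',x'}^\nu\,\ell P$ with
$|\nu|=k-1$ thus has injective principal symbol on $\overline U$. It
therefore satisfies the standard interior elliptic estimate
\[
\norm g_{H^k(U')}\le C\big(\norm{\mathcal Ag}_{L^2(U)}+\norm g_{L^2(U)}\big),
\qquad U'\Subset U .
\]
The constant is uniform, because the coefficients depend smoothly on
$(\ell,t_1)$ in the compact set $[0,T]\times[r_0/2,r_0]$ and the symbol is
injective throughout this set.

Since $Pu=0$, \eqref{Yu} now gives
$\norm{u_\ell}_{H^k(U')}\le C\ell^{-3/2}h^{-3/2}\mu^k$. Choose $U'$ to
contain $\{t'=1,\ c/12\le r'\le1/4\}$. By Sobolev embedding in four
dimensions and \eqref{shell},
\[
\rho^{|\nu|}|\pa^\nu u|\le C\rho^{-3/2}h^{-3/2}\mu^{|\nu|+3}
\qquad\text{on }\supp f\cap\{0\le t\le T\}.
\]
Together with \eqref{f}, \eqref{symbolbounds} and (F1), this yields
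\[
|(\Gamma_q')^If|\le C\rho^{-5/2}h^{-3/2}\mu^{|I|+3}.
\]
The lemma follows because $f(t)$ is supported in $r\le\rho$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:decomp}}
It remains to prove \eqref{v} and \eqref{w}. Let $g$ be $v$ or $w$, and
let $\Gamma$ range over the family centered at $p$ or at $q$,
respectively. Put
\[
E_k=\max_{|I|=k}\ \sup_{0\le t\le T}\norm{\Gamma^Ig(t)} .
\]
Formula \eqref{leibniz} and the energy estimate for $\widetilde P$ give,
for $0\le t\le T$,
\begin{equation}\label{master}
\norm{\Gamma^Ig(t)}\le\norm{\Gamma^Ig(0)}
+\int_0^T\norm{(\Gamma')^I\widetilde Pg}\,dt'
+\sum_{|J|<|I|}E_{|J|}\int_0^T\sup_x|Q_{IJ}|\,dt' ,
\end{equation}
where the supremum is over $|x-y|\le T+r_0$. We shall use
\[
\int_0^T\rho^{-1-n}\,dt\le Ca^{-n}\quad(n\ge1),\qquad
\int_0^T\rho^{-1}\,dt\le C\log\lambda\le C\mu .
\]

For $v$ the source vanishes. The first term in \eqref{master} is
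$O(h^{-3/2})$ by (F1) and \eqref{data}. By \eqref{symbolbounds},
$|Q_{IJ}|\le C\rho^{-1-(|I|-|J|)}$. Thus
\[
E_k\le Ch^{-3/2}+C\sum_{j<k}a^{j-k}E_j ,
\]
and by induction $E_k\le Ch^{-3/2}a^{-k}$. Since $h^{-3/2}\le\lambda^2$,
this proves \eqref{v}.

For $w$ the first term in \eqref{master} vanishes. The fields are now
centered at $q$, so (F1) and \eqref{symbolbounds} give the better bound
$|Q_{IJ}|\le C\rho^{-1}$. By Lemma~\ref{lem:source},
\[
E_k\le Ch^{-3/2}\mu^{k+4}+C\mu\sum_{j<k}E_j ,
\]
and by induction $E_k\le Ch^{-3/2}\mu^{k+4}$. Since
$h^{-3/2}\mu^4\le\lambda^4$, this proves \eqref{w}. \qed

\section{Geometric improvement}\label{sec:improvement}

The cones $\{t=|x-y|\}$ and $\{t=r+r_0\}$ meet only on the ray where
$x=-ry/r_0$, and they are tangent along it. Thus $\diff\setminus\geom$
lies over the open set
\[
\mathcal O=\{t>r_0,\ r>0,\ t>|x-y|\}.
\]
Fix a real $\phi\in C_c^\infty(\mathcal O)$ and let $K=\supp\phi$. In this
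section we use the coordinates $(s,x)$, where $s=t-r-r_0$; the change of
variables has Jacobian one. Define
\[
b(\sigma,x)=\int e^{-i\sigma s}(\phi\psi)(s,x)\,ds .
\]
We must prove the symbol estimates in \eqref{osc}. We first obtain them
with a crude order, and then lower the order by interpolation.

\subsection{Conormal regularity}

\begin{lemma}\label{lem:conormal}
The function $b$ is smooth, and
$|\pa_\sigma^j\pa_x^\nu b|\le C_{j\nu}\ang\sigma^{5-j}$ for all $j,\nu$.
\end{lemma}

\begin{proof}
Let $\Lambda=(s\pa_s)^j\pa_x^\nu$ and $k=j+|\nu|$. We estimate the Fourier
transform of $\Lambda(\phi\psi)$ in $(s,x)$ at a large frequency
$\zeta=(\sigma,\xi)$, using Theorem~\ref{thm:decomp} with
$\lambda=|\zeta|$ and $N\ge k$.

By (F3), $s\pa_s$ and the $\pa_{x_i}$ are smooth combinations of the
vector fields centered at $q$. So \eqref{w} shows that $w$ contributes
$O(\lambda^{4+2\ep k})$. Again by (F3), the vector fields centered at $p$
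span all vector fields on $\mathcal O$. So \eqref{v} gives
$\norm{\phi v}_{H^N}\le C\lambda^{2+(1-\ep)N}$, and $v$ contributes at most
\[
C\lambda^{k-N}\norm{\phi v}_{H^N}\le C\lambda^{k+2-\ep N}.
\]
By \eqref{e}, the contribution of $e$ is also $O(\lambda^{k+2-\ep N})$.

Choose $\ep$ with $2\ep k\le1$, and then $N$ with $\ep N\ge k$. The total
is $O(\ang\zeta^5)$, whatever $j$ and $\nu$ may be. Writing $\hat b$ for
the Fourier transform of $b$ in $x$, we conclude that
\[
|(\sigma\pa_\sigma)^j\hat b(\sigma,\xi)|\le
C_{jn}\ang\sigma^5\ang\xi^{-n}\qquad\text{for all }j,n .
\]
The same bound with $s^l\phi$ in place of $\phi$ controls
$\pa_\sigma^l\hat b$ for $|\sigma|\le1$. Now invert the Fourier transform
in $x$.
\end{proof}

\subsection{Nonfocusing and the order of the symbol}\label{sec:nonfocusing}
Evaluation at $y$ costs $3/2$ derivatives, but only half a derivative need
be radial. The next lemma exploits this. For a function on spacetime, let
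\[
\norm g_\Omega=\sum_{|I|\le2}\norm{\Omega^Ig}_{L^2(\RR^4)},
\]
where $\Omega^I$ runs over products of the $\Omega_{jk}$.

\begin{lemma}\label{lem:nonfocusing}
For test functions $g$ supported in $K$,
\[
|\ang{\psi,g}|^2\le
C\norm g_\Omega\big(\norm g_\Omega+\norm{\pa_tg}_\Omega\big).
\]
\end{lemma}

\begin{proof}
Let $\Phi$ be as in \eqref{dual}, and let $|I|\le2$. Applying
Lemma~\ref{lem:singular} under the integrals in \eqref{dual} and
\eqref{BPhi} gives
\[
\norm{\Omega^I\Phi}\le C\norm g_\Omega,\qquad
\norm{\Omega^I\ham\Phi}\le C\norm{\pa_tg}_\Omega .
\]
In $r>0$ we have $[\ham,\Omega^I]=[W,\Omega^I]$, which is a combination of
shorter products $\Omega^J$ with bounded coefficients. Hence
\eqref{domain} gives
$\norm{\Omega^I\Phi}_{H^1}\le C(\norm g_\Omega+\norm{\pa_tg}_\Omega)$.
By the embedding $H^2(S^2)\subset C(S^2)$ and the trace inequality,
\[
|\Phi(y)|^2\le C\sum_{|I|\le2}\norm{\Omega^I\Phi}_{L^2(\{r=r_0\})}^2
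\le C\sum_{|I|\le2}\norm{\Omega^I\Phi}\,\norm{\Omega^I\Phi}_{H^1}.
\]
The lemma now follows from \eqref{dual}.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
Take a real $\kappa\in C_c^\infty(\RR\setminus0)$ equal to $1$ near
$\pm1$, and for $\lambda\ge1$ set
\[
b_\lambda(\sigma,x)=\kappa(\sigma)\,b(\lambda\sigma,x).
\]
These functions are supported in a fixed compact set. By
Lemma~\ref{lem:conormal}, $\norm{b_\lambda}_{H^n}\le C_n\lambda^5$ for
every $n$.

On the other hand, for $\eta\in C_c^\infty(\RR^4)$ we have
$\ang{b_\lambda,\eta}=\ang{\psi,g}$, where
\[
g(s,x)=\phi(s,x)\int e^{i\lambda\sigma s}\kappa(\sigma)\,\eta(\sigma,x)\,d\sigma .
\]
In the coordinates $(s,x)$ we have $\pa_t=\pa_s$, and the $\Omega_{jk}$
involve no $\pa_s$, because rotations preserve $r$. Plancherel's theorem
in $s$ therefore gives
\[
\norm g_\Omega\le C\lambda^{-1/2}\norm\eta_{H^2},\qquad
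\norm{\pa_tg}_\Omega\le C\lambda^{1/2}\norm\eta_{H^2}.
\]
By Lemma~\ref{lem:nonfocusing}, $\norm{b_\lambda}_{H^{-2}}\le C$.

Interpolation between the two bounds yields
\[
\norm{b_\lambda}_{H^k}\le C_n\lambda^{5(k+2)/(n+2)},\qquad 0\le k\le n .
\]
Since $n$ is arbitrary, every derivative of $b_\lambda$ is uniformly
$O(\lambda^\delta)$ for every $\delta>0$. Evaluating at $\sigma=\pm1$, we
obtain
\[
|(\pa_\sigma^j\pa_x^\nu b)(\pm\lambda,x)|\le C_{j\nu\delta}\lambda^{\delta-j},
\]
which is \eqref{osc}. By Plancherel's theorem, $\phi\psi$ lies in
$H^{-1/2-0}$ and remains there under repeated application of $s\pa_s$ and
$\pa_x$. These generate the vector fields tangent to $\{t=r+r_0\}$, so
$\psi$ is conormal relative to $H^{-1/2-0}$ on $\diff\setminus\geom$.
\end{proof}

\end{document}
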